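\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\S{\mathbb{S}}
\def\pa{\partial}
\def\xb{\bar{x}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Polynomial roots and averaging of gaps]{The Flow of Polynomial Roots via Averaging of Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Repeated differentiation evens out the roots of a trigonometric polynomial. Kiselev and Tan proved that this process follows a nonlocal equation of Steinerberger, gap by gap and for all times, and that positive periodic solutions of the equation are globally regular and converge to a constant. We give short, self-contained proofs of both theorems. The equation is solved along complex characteristics. The roots are studied in the coordinate that makes their predicted density uniform. There, an exact identity expresses each new gap as an average of the old gaps plus one explicit term. The argument also improves the result. For degree $n$, the admissible initial error grows from $n^{-1-\epsilon}$ to $cn^{-1}$, and the bound on the error created by the flow drops from $n^{-3/2}$ to the optimal $n^{-2}$.
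\end{abstract}

\subjclass[2020]{26C10, 35Q70; 44A15, 46L54}
\keywords{Trigonometric polynomials, gaps between roots, repeated differentiation, nonlocal transport, complex Burgers equation, maximum principle}

\maketitle

\section{Introduction}\label{intro}

The roots of the derivative of a real-rooted polynomial are spaced more evenly than those of the polynomial itself. An early instance of this principle is the theorem of Marcel Riesz that differentiation cannot shrink the smallest gap \cite{Riesz}. Farmer and Rhoades \cite{FR} treated the smallest and the largest gaps for entire functions of order one, and showed that in many cases repeated differentiation drives the zeros to an arithmetic progression. See \cite{FY} for random trigonometric polynomials.

To describe how the density $u$ of the roots changes along the way, Steinerberger \cite{St} formally derived the equation
\begin{equation}\label{maineq}
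\pa_t u+\frac1\pi\,\pa_x\arctan\Big(\frac{Hu}{u}\Big)=0 .
\end{equation}
We consider its positive solutions on the circle $\S=\R/2\pi\Z$, where the Hilbert transform is
\[
Hu(y)=\frac1{2\pi}\,P.V.\int_\S u(x)\cot\frac{y-x}{2}\,dx .
\]
On the line, the equation also arises for free convolution powers \cite{STao}. On the circle, Granero-Belinch\'on \cite{GB} constructed local solutions, and global ones under a smallness condition. Kiselev and Tan \cite{KT} removed this condition. They also proved that the solution predicts every individual gap between the roots, uniformly in time.

Later work has weakened the hypotheses. Alazard, Lazar and Nguyen \cite{ALN} reached $H^{1/2}$ data, relying on \cite{KT} for the global step. Kabluchko \cite{Kab} identified the limiting distribution of the roots as a free multiplicative convolution, and Bertucci and Pesce \cite{BP} obtained it as a viscosity solution. The last two papers allow any initial measure, but they prove convergence of empirical measures, which does not control single gaps. We know of no proof of the gap estimate other than that in \cite{KT}.

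The purpose of this paper is to give simple proofs of the two main theorems of \cite{KT}. The first one concerns the equation alone.

\begin{theorem}\label{thm1}
Let $u_0\in H^s(\S)$, $s>3/2$, be positive with mean $\bar u$, and set $\gamma=\frac1{\pi\bar u}$. Then \eqref{maineq} has a unique solution $u\in C([0,\infty);H^s(\S))$ starting from $u_0$. It is smooth for $t>0$, has mean $\bar u$, and stays between $\min u_0$ and $\max u_0$. Furthermore,
\begin{align}
\|u(\cdot,t)-\bar u\|_{H^s}&\le C(u_0,s)\,e^{-\gamma t}, && t\ge0,\label{decay1}\\
\|\pa_x^ku(\cdot,t)\|_\infty&\le C(u_0,k,t_0)\,e^{-\gamma t}, && t\ge t_0>0,\quad k\ge1.\label{decay2}
\end{align}
If $u_0\in C^k(\S)$, then $t_0=0$ is allowed in \eqref{decay2}.
\end{theorem}

This contains \cite[Theorem 1.1]{KT}, where the rate is $\sigma=\frac{2}{\pi^2\bar u}<\gamma$.

For the second theorem, let $p$ be a real trigonometric polynomial of degree $n$ with $2n$ distinct roots in $\S$. Its derivatives have the same property, by Rolle's theorem. For $t=\frac k{2n}$, list the real roots of $p^{(k)}$ in increasing order as $x_j^t$, $j\in\Z$. As in \cite{KT}, define
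\begin{equation}\label{Edef}
E_j^t=x_{j+1}^t-x_j^t-\frac1{2n\,u(\xb_j^t,t)},\qquad \xb_j^t=\frac{x_j^t+x_{j+1}^t}2 .
\end{equation}

\begin{theorem}\label{thm2}
Let $u_0\in H^s(\S)$, $s>7/2$, be positive with $\int_\S u_0=1$, and let $u$ be the solution from Theorem~\ref{thm1}. There are positive constants $c$, $C$, $n_0$, depending only on $u_0$, such that if $n\ge n_0$ and $\|E^0\|_\infty\le c\,n^{-1}$, then
\begin{equation}\label{mainest}
\|E^t\|_\infty\le C\big(\|E^0\|_\infty+n^{-2}\min(t,1)\big)e^{-t}
\qquad\text{for all } t=\tfrac{k}{2n},\ k\ge0 .
\end{equation}
\end{theorem}

\begin{remark}
1. Theorem 1.2 of \cite{KT} assumes $\|E^0\|_\infty\le Z_0n^{-1-\epsilon}$ and $n\ge n_0(u_0,Z_0,\epsilon)$, and concludes that
\[
\|E^t\|_\infty\le C(u_0)\Big(Z_0n^{-1-\epsilon}+n^{-3/2}\big(1-e^{-(\sigma-1)t}\big)\Big)e^{-t(1+O(n^{-\epsilon/2}))},
\qquad \sigma=\frac4\pi .
\]
This follows from \eqref{mainest}, since $Z_0n^{-\epsilon}\le c$ for large $n$, and $\min(t,1)$ is at most a constant multiple of $1-e^{-(\sigma-1)t}$.\\
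2. The power $n^{-2}$ cannot be improved; see Remark~\ref{sharp}.
\end{remark}

Let us describe the arguments and their sources. In \cite{KT}, global regularity rests on energy estimates and on the propagation of a modulus of continuity. We use instead the fact that $u+iHu$ solves a complex Burgers equation. This structure is known: see \cite{STao,HHJK,MFR}, and in particular \cite[Section 5.3]{Kab}, where the periodic problem is solved formally and the rate of convergence is computed. We find the characteristics as fixed points of holomorphic maps, as Belinschi and Bercovici \cite{BB} do for subordination functions. What has to be added is the Sobolev bound down to $t=0$, and we get it from Lagrange's inversion formula.

The larger simplification is in Theorem~\ref{thm2}. The proof in \cite{KT} cuts the sum for $p'/p$ at distance $n^{-1/2}$ from a critical point. It then expands the near field, the far field and their interface at two neighboring critical points, and assembles a positive diffusion kernel from the resulting terms. We make no cutoff. Instead we change variables by the primitive of $u$, which alters the cotangent kernel by a regular function and makes the roots almost equally spaced. One application of the mean value theorem then gives an exact identity
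\[
\text{new gap}=\text{weighted average of old gaps}+\text{one explicit term},
\]
see \eqref{exact}. The weights are positive and sum to one by their definition. The explicit term cancels against the change of $u$ in time, up to the amount by which the roots violate the lattice identity $\csc^2=1+\cot^2$. The Cauchy--Schwarz inequality bounds this defect by the gain from averaging.

The exact identity is a quantitative form of the proof of Riesz's theorem in \cite{FR}. Weights of this kind are familiar from majorization theorems for critical points \cite{Mal,Per}, and their positivity is the infinitesimal form of the comparison principle for roots used in \cite{BP}, where the primitive of $u$ is also the main unknown. From \cite{KT} we keep the overall plan of a discrete maximum principle, in which a logarithmically divergent error is absorbed by dissipation and decay comes from conservation of mass. No result of the papers cited above is used in our proofs.

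Positivity of $u_0$ is needed throughout. It would be interesting to know whether the method gives gap estimates for algebraic polynomials, where the density has edges.

Sections~\ref{globreg} and~\ref{asymptotic} contain the proof of Theorem~\ref{thm1}. Section~\ref{setup} introduces the change of variables, Section~\ref{oneroot} estimates the defect in the lattice identity, and Section~\ref{tworoots} derives the averaging formula. We apply the maximum principle in Section~\ref{properr} and iterate it in Section~\ref{proofT2}. We write $X\lesssim Y$ or $X=O(Y)$ for $|X|\le CY$. Unless stated otherwise, constants depend only on $u_0$ and $s$.

\section{Global regularity}\label{globreg}

Let $\Pi=\{\Im z>0\}$, and extend $u_0+iHu_0$ to $\Pi$ by
\begin{equation}\label{f0}
f_0(z)=\bar u+2\sum_{k\ge1}\hat u_0(k)e^{ikz}.
\end{equation}
Since $s>3/2$, we have $\sum_{k\ge1} k|\hat u_0(k)|<\infty$, so $f_0$ and $f_0'$ are bounded and continuous in $\overline\Pi$. The function $\Re f_0$ is the harmonic extension of $u_0$, and lies between $\min u_0$ and $\max u_0$. Hence $g_0=1/(\pi f_0)$ is bounded, and for some $c_0>0$,
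\begin{equation}\label{g0}
\Re g_0(w)\ge2c_0,\qquad |f_0(w)-\bar u|+|g_0(w)-\gamma|\lesssim e^{-\Im w},\qquad w\in\overline\Pi .
\end{equation}
For $f=u+iHu$ we have $\arctan(Hu/u)=\Im\log f$. Thus \eqref{maineq} is the real part of
\begin{equation}\label{burgers}
\pa_tf=\frac{i}{\pi f}\,\pa_zf .
\end{equation}

\subsection{Existence}
Let $t>0$ and $\Im z>-2c_0t$. We claim that the equation
\begin{equation}\label{char}
w=z+itg_0(w)
\end{equation}
has exactly one solution $w=w(z,t)$ in $\Pi$. Indeed, as a function of $w$, the right side maps $\Pi$ into a compact subset of $\Pi$. A M\"obius transformation conjugates it to a holomorphic map $F$ of the unit disc with $\sup|F|<1$. By Rouch\'e's theorem, $\zeta-F(\zeta)$ has exactly one zero, and this zero is simple. This proves the claim and shows that $1-itg_0'(w)\ne0$. By the implicit function theorem, $w$ is smooth in $(z,t)$ and holomorphic in $z$, with
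\begin{equation}\label{wder}
\pa_zw=\frac1{1-itg_0'(w)},\qquad \pa_tw=ig_0(w)\,\pa_zw .
\end{equation}
Therefore $f(z,t):=f_0(w(z,t))$ solves \eqref{burgers}. By uniqueness, $w(z+2\pi,t)=w(z,t)+2\pi$, so $f$ is periodic. Since $\Im w\ge\Im z$, it tends to $\bar u$ as $\Im z\to\infty$. Thus
\begin{equation}\label{series}
f(z,t)=\bar u+\sum_{k\ge1}\hat f(k,t)e^{ikz},\qquad \Im z>-2c_0t .
\end{equation}
Let $u=\Re f$ on the real line. By \eqref{series}, $\Im f=Hu$ there. So $u$ is a smooth solution of \eqref{maineq} for $t>0$, with mean $\bar u$ and with values between $\min u_0$ and $\max u_0$.

\subsection{The Sobolev bound}
Set $f(\cdot,0)=f_0$.

\begin{lemma}\label{sobolev}
The map $t\mapsto f(\cdot,t)$ is bounded and continuous from $[0,\infty)$ to $H^s(\S)$.
\end{lemma}

\begin{proof}
For $k\ge1$ and $t>0$, substitute $x=w-itg_0(w)$ in the integral for the $k$th Fourier coefficient of $\pa_xf$. We get
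\begin{equation}\label{lagrange}
ik\hat f(k,t)=\frac1{2\pi}\int f_0'(w)\,e^{-ktg_0(w)}e^{-ikw}\,dw ,
\end{equation}
along a path in $\Pi$ from $w(0,t)$ to $w(0,t)+2\pi$. The integrand is periodic, holomorphic in $\Pi$ and continuous in $\overline\Pi$, so the path can be moved to $[0,2\pi]$. In this form \eqref{lagrange} holds for $t=0$ too.

As $g_0$ is bounded and $\Re g_0\ge2c_0$, we can fix $A>0$ so large that $q=1-g_0/A$ satisfies $\sup|q|<1$. Then
\[
e^{-ktg_0}=\sum_{l\ge0}P_l(Akt)\,q^l,\qquad P_l(\lambda)=\frac{\lambda^le^{-\lambda}}{l!}\in[0,1].
\]
If $\Lambda$ denotes the Fourier multiplier $|k|$, then \eqref{lagrange} reads
\begin{equation}\label{poisson}
\pa_xf(\cdot,t)=\sum_{l\ge0}P_l(At\Lambda)\big(f_0'\,q^l\big),
\end{equation}
both sides having only positive frequencies.

Recall that for $s-1>1/2$, the space $H^{s-1}(\S)$ is a Banach algebra (in an equivalent norm) in which every function without zeros is invertible. So $q$ belongs to this algebra and its spectrum is its range on $\S$. By the spectral radius formula, $\|q^l\|_{H^{s-1}}^{1/l}\to\max_\S|q|<1$. Each term of \eqref{poisson} is continuous in $t\ge0$ with values in $H^{s-1}$, and has norm $O(\|q^l\|_{H^{s-1}})$. Hence the series converges in $H^{s-1}$ uniformly in $t\ge0$, and the lemma follows.
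\end{proof}

\subsection{Uniqueness}
Let $\tilde u\in C([0,T];H^s)$ be any positive solution starting from $u_0$. By \eqref{maineq}, its mean is constant and $\pa_t\tilde u\in C([0,T];H^{s-1})$. So its extension $\tilde f$, defined as in \eqref{f0}, is $C^1$ in $\overline\Pi\times[0,T]$, and $\Re\tilde f$ has a positive lower bound. For $\tilde f$, the two sides of \eqref{burgers} are holomorphic and periodic, vanish at $i\infty$, and have the same real part on $\R$. Hence they are equal.

Given $z\in\Pi$ and $0<t\le T$, solve $\zeta'(\tau)=-i/(\pi\tilde f(\zeta,\tau))$ backward from $\zeta(t)=z$. The speed is bounded and $\Im\zeta$ increases as $\tau$ decreases, so the solution stays in $\Pi$ down to $\tau=0$. By \eqref{burgers}, $\tilde f$ is constant along it. Therefore $w=\zeta(0)$ solves \eqref{char}, and $\tilde f(z,t)=f_0(w)=f(z,t)$.

\section{Asymptotic behavior}\label{asymptotic}

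\begin{proof}[Proof of Theorem~\ref{thm1}]
Only \eqref{decay1} and \eqref{decay2} remain to be shown. Let $\Im z=-c_0t$. Then $\Im w\ge c_0t$ by \eqref{char} and \eqref{g0}. Using these two relations again, we find
\[
\Im w=-c_0t+t\Re g_0(w)\ge(\gamma-c_0)t-Cte^{-c_0t}\ge(\gamma-c_0)t-C .
\]
So $|f(z,t)-\bar u|\lesssim e^{-(\gamma-c_0)t}$ on this line. Computing the coefficients of \eqref{series} there gives
\[
|\hat f(k,t)|\lesssim e^{-\gamma t}e^{-(k-1)c_0t},\qquad k\ge1 .
\]
This implies \eqref{decay2}, as well as \eqref{decay1} for $t\ge1$. For $t\le1$, \eqref{decay1} follows from Lemma~\ref{sobolev}.

If $s>k+\frac12$, then \eqref{decay1} gives \eqref{decay2} with $t_0=0$. Suppose only that $u_0\in C^k$, $k\ge2$, and let constants depend on $k$. Then $\Re f_0^{(k)}$ and the derivatives of $f_0$ of order less than $k$ are bounded in $\Pi$. The conjugate Poisson formula bounds $f_0^{(k)}(w)$, and hence $g_0^{(k)}(w)$, by $C(1+\log_+\frac1{\Im w})$. For real $z$ we have $\Im w\ge2c_0t$, so by \eqref{wder},
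\[
\pa_x^kf=\Big(\frac1{1-itg_0'}\,\pa_w\Big)^kf_0=f_0^{(k)}(w)+O\big(t\log\tfrac1t\big)\qquad\text{as }t\to0 .
\]
Taking real parts shows that $\pa_x^ku$ is bounded for small $t$.
\end{proof}

\section{The flow of roots: the setup}\label{setup}

From now on $u_0$ is as in Theorem~\ref{thm2}, so that $\bar u=\frac1{2\pi}$ and $\gamma=2$. Put
\[
N=2n,\qquad h=\frac\pi N,\qquad \delta=e^{-2t},\qquad B=\frac{Hu}{u},\qquad \Theta=\arctan B .
\]
By \eqref{burgers}, $\pa_t\Theta=\Re\big(\pa_xf/(\pi f^2)\big)$. Since $s>7/2$ and $u\ge\min u_0$, the bound \eqref{decay1} gives
\begin{equation}\label{ubounds}
\|u-\bar u\|_{C^3}+\|B\|_{C^1}+\|\pa_t\pa_x\Theta\|_\infty\lesssim\delta .
\end{equation}

Until Section~\ref{proofT2} we study a single differentiation. We fix $t=k/N$ and omit it from the notation. The roots satisfy $x_{j+N}=x_j+2\pi$, and $\sum_j$ denotes a sum over one period. Let $y_m$ be the root of $p^{(k+1)}$ in $(x_m,x_{m+1})$. As $p^{(k)}$ is a constant multiple of $\prod_j\sin\frac{x-x_j}2$, we have
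\begin{equation}\label{crit}
\sum_j\cot\frac{y_m-x_j}2=0 .
\end{equation}

\subsection{Errors in mass}
It is convenient to measure a gap by its mass rather than its length. Define
\begin{equation}\label{eta}
\eta_j=N\int_{x_j}^{x_{j+1}}u\,dx-1,\qquad\text{so that}\qquad\sum_j\eta_j=0 .
\end{equation}
If $\|\eta\|_\infty\le\frac14$ or $\|E\|_\infty\le\frac1n$, then all gaps are $O(N^{-1})$, and the midpoint rule gives
\begin{equation}\label{convert}
\eta_j=Nu(\xb_j)E_j+O(\delta N^{-2}).
\end{equation}
Until Section~\ref{proofT2}, we assume that $M$ is a number with
\begin{equation}\label{small}
\|\eta\|_\infty\le M,\qquad 0<M\le\tfrac14 .
\end{equation}

\subsection{The change of variables}
Let $\phi(x)=\pi\int_0^xu$. Then
\[
\phi(x+2\pi)=\phi(x)+\pi,\qquad \phi(x_{j+1})-\phi(x_j)=h(1+\eta_j).
\]
In this coordinate, \eqref{crit} keeps its form apart from a slowly varying right side.

\begin{lemma}\label{change}
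There is a function $b\in C^1(\S)$ with $\|b-B\|_{C^1}\lesssim\delta(M+N^{-1})$ such that
\begin{equation}\label{crit2}
\frac1N\sum_j\cot\big(\phi(y_m)-\phi(x_j)\big)=-b(y_m)\qquad\text{for all }m .
\end{equation}
\end{lemma}

\begin{proof}
Consider the functions on $\S\times\S$
\[
R(y,x)=\frac1{2\pi u(y)}\cot\frac{y-x}2-\cot\big(\phi(y)-\phi(x)\big),\qquad
Q(y,x)=\frac{\sin(\phi(y)-\phi(x))}{\sin\frac{y-x}2}.
\]
They are related by $R=-\pa_y\log Q/(\pi u(y))$. We first show that
\begin{equation}\label{Rbound}
\|R\|_{C^2}\lesssim\delta .
\end{equation}
By periodicity we may assume that $d=y-x$ satisfies $|d|\le\pi$. Both arcs between $x$ and $y$ have length at least $|d|$. So the distance from $\phi(y)-\phi(x)$ to $\pi\Z$ is at least $\pi|d|\min u_0$, and $Q\gtrsim1$. Next,
\[
Q=\cos(Wd)+\cot\frac d2\,\sin(Wd),\qquad W=\pi\int_0^1\big(u(x+rd)-\bar u\big)\,dr .
\]
This expression for $Q$ is smooth in $(d,W)$ for $|d|<2\pi$, and equals $1$ when $W=0$. Hence $\|Q-1\|_{C^3}\lesssim\delta$ by \eqref{ubounds}, and \eqref{Rbound} follows.

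Now set $b(y)=\frac1N\sum_jR(y,x_j)$. Then \eqref{crit2} is a restatement of \eqref{crit}. On the other hand,
\[
\int_\S R(y,x)u(x)\,dx=B(y),
\]
because $u\,dx=d\phi/\pi$ and the cotangent has principal value zero over a period. For any $\psi\in C^1(\S)$, \eqref{eta} gives
\begin{align*}
\frac1N\sum_j\psi(x_j)-\int_\S\psi u\,dx
&=\sum_j\Big(\int_{x_j}^{x_{j+1}}\big(\psi(x_j)-\psi\big)u\,dx-\frac{\eta_j}N\psi(x_j)\Big)\\
&=O\big((N^{-1}+M)\|\psi\|_{C^1}\big).
\end{align*}
Apply this to $\psi=R(y,\cdot)$ and $\psi=\pa_yR(y,\cdot)$, and use \eqref{Rbound}.
\end{proof}

\section{An estimate at a single root}\label{oneroot}

For equally spaced points we have the classical identity
\begin{equation}\label{cotid}
\frac1N\sum_j\cot(z-jh)=\cot Nz .
\end{equation}
In that case, the two sums $G$ and $S$ in the next lemma satisfy $S=1+G^2$. The lemma measures the failure of this relation for perturbed points. Write $\jb j=1+\operatorname{dist}(j,N\Z)$.

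\begin{lemma}\label{lattice}
Suppose that $a_{j+N}=a_j+\pi$ and $a_{j+1}-a_j=h(1+\nu_j)$, with $|\nu_j|\le M\le\frac14$. For $\beta\in(a_m,a_{m+1})$, set
\[
G=\frac1N\sum_j\cot(\beta-a_j),\qquad S=\frac1{N^2}\sum_j\csc^2(\beta-a_j).
\]
Then, for either choice of sign,
\[
\big|\sqrt S-\sqrt{1+G^2}\big|\lesssim L:=\sum_j\frac{M\pm\nu_j}{\jb{j-m}} .
\]
\end{lemma}

\begin{proof}
The numbers $M\pm\nu_j$ are nonnegative and add up to $NM$, so $L\ge M$. Translate and renumber the points so that the one nearest to $\beta$ is $a_0=0$. Then $|\beta|\le\frac58h$ and $m\in\{-1,0\}$, so $\jb{j-m}$ is comparable to $\jb j$. Let
\[
D(z)=\frac1N\sum_{0<|j|\le n}\big(\cot(z-a_j)-\cot(z-jh)\big),
\]
where the two equal terms $j=\pm n$ are taken with weight $\frac12$. By \eqref{cotid} and its derivative,
\begin{equation}\label{SG}
G=\cot N\beta+D(\beta),\qquad S=1+\big(G-D(\beta)\big)^2-\frac{D'(\beta)}N .
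\end{equation}

We have $|a_j-jh|\le M|j|h$. If $|z|\le\frac58h$, $0<|j|\le n$ and $|\xi-jh|\le\frac14|j|h$, then $\frac18|j|h\le|z-\xi|\le\frac{15}{16}\pi$, and so $|\sin(z-\xi)|\gtrsim|j|h$. By the mean value theorem,
\begin{equation}\label{Dprime}
|D'(z)|\lesssim\frac1N\sum_{0<|j|\le n}\frac{M|j|h}{(|j|h)^3}\lesssim NM,\qquad|z|\le\tfrac58h .
\end{equation}
To bound $D(0)$, pair the indices $l$ and $-l$. The lattice terms cancel, and
\[
|a_l+a_{-l}|=h\Big|\sum_{j=0}^{l-1}(M\pm\nu_j)-\sum_{j=-l}^{-1}(M\pm\nu_j)\Big|\le h\sum_{j=-l}^{l-1}(M\pm\nu_j).
\]
Another use of the mean value theorem gives
\[
|D(0)|\le\frac1N\sum_{l=1}^n\big|\cot a_l-\cot(-a_{-l})\big|
\lesssim\sum_{l=1}^n\frac1{l^2}\sum_{j=-l}^{l-1}(M\pm\nu_j)\lesssim L .
\]
Together with \eqref{Dprime}, this shows that $|D(\beta)|\lesssim L$. By \eqref{SG} and \eqref{Dprime}, $\sqrt S$ differs from $\sqrt{1+(G-D(\beta))^2}$ by $O(M)$. The latter differs from $\sqrt{1+G^2}$ by at most $|D(\beta)|$.
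\end{proof}

\section{Pairs of roots: the averaging formula}\label{tworoots}

Let
\[
\eta_m^+=N\int_{y_m}^{y_{m+1}}u\big(x,t+\tfrac1N\big)\,dx-1
\]
be the errors after one more differentiation.

\begin{proposition}\label{average}
For each $m$, there are weights $\kappa_j>0$ with $\sum_j\kappa_j=1$ and a number $\rho\ge0$ such that
\begin{gather}
\eta_m^+=\sum_j\kappa_j\eta_j+O\Big(\frac\delta N\big(\rho+M+N^{-1}\big)\Big),\label{av1}\\
N^2\kappa_j\ge1-C\delta-\rho\quad\text{for all }j,\label{av2}\\
\rho^2\lesssim NM\sum_j\kappa_j(M\pm\eta_j)\quad\text{for either choice of sign}.\label{av3}
\end{gather}
\end{proposition}

\begin{proof}
For a function $F$, write $\Delta F=F(y_{m+1})-F(y_m)$. Define $\tilde\eta$ by $\Delta\phi=h(1+\tilde\eta)$. This is the error of the new gap measured with the old density.

\smallskip
\emph{1. The exact identity.} We slide each root to the next one. For $0\le r\le1$, let
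\[
a_j(r)=(1-r)\phi(x_j)+r\phi(x_{j+1}),\qquad b_r=(1-r)b(y_m)+rb(y_{m+1}),
\]
and define $\beta(r)\in(a_m(r),a_{m+1}(r))$ by
\begin{equation}\label{slide}
\frac1N\sum_j\cot\big(\beta(r)-a_j(r)\big)=-b_r .
\end{equation}
On this interval the left side is a function of $\beta$ that has negative derivative and runs from $+\infty$ to $-\infty$. So $\beta(r)$ is well defined and smooth. By \eqref{crit2}, $\beta(0)=\phi(y_m)$ and $\beta(1)=\phi(y_{m+1})$. Hence $\beta'(r)=h(1+\tilde\eta)$ for some $r$. Fix this $r$, and set
\[
S=\frac1{N^2}\sum_j\csc^2(\beta-a_j),\qquad \kappa_j=\frac{\csc^2(\beta-a_j)}{N^2S}.
\]
Since $a_j'=h(1+\eta_j)$, differentiating \eqref{slide} yields
\begin{equation}\label{exact}
\tilde\eta=\sum_j\kappa_j\eta_j+\frac{\Delta b}{\pi S}.
\end{equation}

\smallskip
\emph{2. The time step.} Note that $y_{m+1}-y_m\le x_{m+2}-x_m\lesssim N^{-1}$. Integrating \eqref{maineq} and using \eqref{ubounds}, we obtain
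\[
\eta_m^+=\tilde\eta-\frac N\pi\int_t^{t+1/N}\Delta\Theta(\cdot,\tau)\,d\tau
=\tilde\eta-\frac{\Delta\Theta}\pi+O(\delta N^{-2}).
\]
Here $\Delta\Theta=\Delta B/(1+B_*^2)$ for some $B_*$ between $B(y_m)$ and $B(y_{m+1})$. By Lemma~\ref{change} and \eqref{ubounds},
\[
|\Delta b|\lesssim\frac\delta N,\qquad|\Delta B-\Delta b|\lesssim\frac\delta N(M+N^{-1}),\qquad|B_*-b_r|\lesssim M+N^{-1}.
\]
So we can replace $\Delta\Theta$ by $\Delta b/S_0$, where $S_0=1+b_r^2$, and \eqref{exact} gives
\[
\eta_m^+=\sum_j\kappa_j\eta_j+\frac{\Delta b}\pi\Big(\frac1S-\frac1{S_0}\Big)+O\Big(\frac\delta N(M+N^{-1})\Big).
\]
This proves \eqref{av1} with $\rho=|S^{-1}-S_0^{-1}|$.

\smallskip
\emph{3. The weights.} Since $\csc^2\ge1$, we have $N^2\kappa_j\ge S^{-1}\ge1-b_r^2-\rho$. As $b_r=O(\delta)$, this gives \eqref{av2}.

The points $a_j$ satisfy the assumptions of Lemma~\ref{lattice} with $\nu_j=(1-r)\eta_j+r\eta_{j+1}$, and $G=-b_r$. In particular $|\sin(\beta-a_j)|\le\frac54h\jb{j-m}$, so that
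\begin{equation}\label{kappalow}
\kappa_j\gtrsim\frac1{S\jb{j-m}^2}.
\end{equation}
Taking $j=m$ shows that $S\gtrsim1$. Also $S_0\ge1$. By Lemma~\ref{lattice},
\[
\rho=\frac{|\sqrt S-\sqrt{S_0}|}{\sqrt S}\Big(\frac1{S_0}+\frac1{\sqrt{SS_0}}\Big)
\lesssim\frac1{\sqrt S}\sum_j\frac{M\pm\eta_j}{\jb{j-m}} .
\]
Since $\sum_j(M\pm\eta_j)=NM$, the Cauchy--Schwarz inequality and \eqref{kappalow} give
\[
\rho^2\lesssim NM\sum_j\frac{M\pm\eta_j}{S\jb{j-m}^2}\lesssim NM\sum_j\kappa_j(M\pm\eta_j).\qedhere
\]
\end{proof}

\section{Propagation of errors}\label{properr}

\begin{proposition}\label{step}
Under the assumption \eqref{small},
\begin{equation}\label{onestep}
\|\eta^+\|_\infty\le\Big(1-\frac1N+\frac{C(\delta+M)}N\Big)M+\frac{C\delta}{N^2}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $m$, and measure the gain from averaging by
\[
X=\frac NM\sum_j\kappa_j(M-\eta_j)\ge0 .
\]
By \eqref{av3}, $\rho\le CM\sqrt X$. By \eqref{av2} and $\sum_j(M-\eta_j)=NM$, it follows that $X\ge1-C\delta-CM\sqrt X$. Whether $X\ge1$ or $X<1$, we conclude that
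\begin{equation}\label{Xlow}
X\ge1-C(\delta+M).
\end{equation}
Now \eqref{av1} and the inequality $C\sqrt X\le X+C^2$ give
\begin{align*}
\eta_m^+&\le M-\frac MNX+\frac{\delta M}N\big(C\sqrt X+C\big)+\frac{C\delta}{N^2}\\
&\le M-\frac MN(1-\delta)X+\frac{C'\delta M}N+\frac{C\delta}{N^2}.
\end{align*}
Since $\delta\le1$, inserting \eqref{Xlow} bounds $\eta_m^+$ by the right side of \eqref{onestep}. The same argument with $M+\eta_j$ in place of $M-\eta_j$ bounds $-\eta_m^+$.
\end{proof}

If $\eta=0$, then letting $M\downarrow0$ shows that \eqref{onestep} holds with $M=0$ as well.

\section{Proof of Theorem~\ref{thm2}}\label{proofT2}

Let $t_k=k/N$ and $\mu_k=e^{t_k}\|\eta^{t_k}\|_\infty$. If $\mu_k\le\frac14$, then \eqref{onestep} applies at time $t_k$ with $M=\mu_ke^{-t_k}$, and $\delta+M\le2e^{-t_k}$. Using $1+x\le e^x$, we get
\begin{equation}\label{recursion}
\mu_{k+1}\le\exp\Big(\frac{Ce^{-t_k}}N\Big)\mu_k+\frac{Ce^{-t_k}}{N^2}.
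\end{equation}
Note that $\frac1N\sum_{j<k}e^{-t_j}\le2\min(t_k,1)$. So if $\mu_j\le\frac14$ for all $j<k$, iterating \eqref{recursion} gives
\begin{equation}\label{mubound}
\mu_k\le C_1\big(\mu_0+N^{-1}\min(t_k,1)\big),
\end{equation}
where $C_1\ge1$ depends only on $u_0$.

Take $c\le1$. Then $\mu_0\lesssim N\|E^0\|_\infty+N^{-2}$ by \eqref{convert}. We can therefore choose $c$ and $n_0$, depending only on $u_0$, so that $C_1(\mu_0+N^{-1})\le\frac14$. By induction, $\mu_k\le\frac14$ and \eqref{mubound} hold for all $k$. Applying \eqref{convert} at time $t=t_k$, we obtain
\[
\|E^t\|_\infty\lesssim N^{-1}\mu_ke^{-t}+N^{-3}e^{-2t}
\lesssim\big(\|E^0\|_\infty+N^{-2}\min(t,1)+N^{-3}\big)e^{-t}.
\]
For $k\ge1$ we have $N^{-3}\le N^{-2}\min(t,1)$, and \eqref{mainest} follows. For $k=0$ it is trivial. \qed

\begin{remark}\label{sharp}
To see that $n^{-2}$ is optimal, suppose that $\hat u_0(1)\ne0$. Choose the initial roots so that $\eta^0=0$, whence $\|E^0\|_\infty=O(n^{-3})$. The trapezoid rule gives
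\[
\frac1N\sum_je^{ix_j^t}-\int_\S e^{ix}u(x,t)\,dx=O\big(\|\eta^t\|_\infty+N^{-2}\big).
\]
By Vieta's formula, each differentiation multiplies the sum by $1-\frac1n$. By \eqref{lagrange} with $k=1$, the integral is $e^{-2t}$ times its initial value. Since $e^{-2}-(1-\frac1n)^{2n}\gtrsim n^{-1}$, at $t=1$ we must have $\|\eta^t\|_\infty\gtrsim n^{-1}$ for large $n$. By \eqref{convert}, $\|E^t\|_\infty\gtrsim n^{-2}$ at that time.
\end{remark}

\end{document}
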